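\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\wG}{\widehat\Gamma}

\title{Discrete complex reflection groups without an invariant metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension and up to affine equivalence, the groups generated by complex reflections that act properly discontinuously on a complex affine space. This removes from Popov's classification the assumption that the reflections preserve a Hermitian metric. The groups that appear are explicit central extensions of Popov's groups.
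\end{abstract}

\section*{Introduction}

The discrete groups generated by unitary reflections of a Hermitian affine space were classified by Popov \cite{P}. His equivalence relation is affine conjugacy. A reflection can also be defined in affine terms, and for a group of motions discreteness means that the action is properly discontinuous. So the problem makes sense with no metric at all, and our aim is to solve it in that generality.

Proper affine groups can be very far from groups of motions. They include all right-angled Coxeter groups, whose generators then need not act as reflections \cite{DGK}. We show that the groups generated by reflections are much more rigid. Such a group always acts by motions on a canonical quotient of the space. It is recovered from that action, from at most two vectors for each irreducible factor, and from a finite datum which we list. If the linear part is completely reducible, the metric exists automatically. Otherwise new groups occur. From dimension $3$ on some of them are cocompact, and their quotients can be non-K\"ahler manifolds such as $S^3\times S^3$.

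The Hermitian classification is an input here and is not reproved. The main result, Theorem \ref{main}, uses only the general structure theorems of \cite{P}. The explicit list in Theorem \ref{list} also uses the tables of \cite{P}.

\section{Notation and formulation of the problem}

\subsection{Notation}

Let $E$ be a complex affine space with space of translations $V$. Let $A(E)$ be its affine group and $\Lin\colon A(E)\to\GL(V)$ the linear part. A \emph{reflection} is an element $r\in A(E)$ of finite order whose fixed set is a hyperplane $H_r$, its \emph{mirror}. We write $\det r$ for $\det\Lin r$. The \emph{root line} of $r$ is the image of $1-\Lin r$.

Hermitian forms are linear in the first argument. We denote by $\mu_k$ the group of $k$-th roots of unity, and $\omega=e^{2\pi i/3}$.

\subsection{Main problem}

A subgroup $W\subseteq A(E)$ is \emph{proper} if $\{g\in W\mid gB\cap B\ne\varnothing\}$ is finite for every compact $B\subseteq E$. A \emph{proper reflection group} is a proper group generated by reflections. Two groups are \emph{equivalent} if an affine isomorphism conjugates one to the other. \emph{The problem is to classify proper reflection groups up to equivalence.}

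Those which preserve a positive definite Hermitian metric are exactly the \emph{$r$-groups} of \cite{P}.

\subsection{What is already known}\label{known}

We use the following results of \cite{P}.

\begin{enumerate}
\item[a)] A group of motions generated by reflections, discrete or not, is a product of groups with irreducible linear parts, each of them trivial or generated by reflections (Theorem 1.4.1).
\item[b)] Let $\Gamma$ be an infinite irreducible $r$-group in dimension $n$. Then $K=\Lin\Gamma$ is finite, and the translations in $\Gamma$ form a lattice $T$ of rank $n$ or $2n$ (Theorem 3.1.2, Corollary 3.1.3).
\item[c)] If the rank is $n$, then $\Gamma$ is a complexified affine Weyl group (Theorem 2.2.1). If it is $2n$, then $\Gamma$ is called \emph{crystallographic}. In that case $T$ meets every root line in a lattice of rank $2$ (Corollary 4.1.2), and $\Gamma$ is equivalent to a group of Table 2 (Theorem 2.6.1).
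\end{enumerate}

Rains \cite{R} rederived the crystallographic classification, extended it to positive characteristic and to quaternionic groups, and proved the conjecture of Bernstein and Schwarzman \cite{BS} that the quotient is a weighted projective space. These groups act on abelian varieties and have finite linear parts.

Some proper reflection groups with infinite linear part are also known. One may lift a crystallographic $r$-group to the universal cover of a $\C^*$-bundle over its torus. This construction is used by Looijenga \cite{L}, Bernstein and Schwarzman \cite{BS}, and Rains \cite{R}, and the last two papers study when the lift is generated by reflections. In dimension $2$ such groups also occur as reflection groups fixing a boundary point of the complex ball \cite{YH}. Our formula \eqref{lift} is a vector-valued form of this construction. For one crystallographic factor, our admissible weights correspond to the line bundles called strongly crystallographic in \cite{R}, and we claim no priority for those examples. What is new, to our knowledge, is that \emph{every} proper reflection group arises in this way, together with the resulting classification.

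\subsection{Example}\label{example}

For $p\in\frac12\Z[i]$, consider the following reflections of $\C^3$:
\begin{align*}
(x_1,x_2,y)&\mapsto\bigl(2p-x_1,\ x_2,\ y+2(p-x_1)\bar p\bigr),\\
(x_1,x_2,y)&\mapsto\bigl(x_1,\ 2p-x_2,\ y+2i(p-x_2)\bar p\bigr).
\end{align*}
By the results below, the group they generate is proper and cocompact, but not virtually abelian. The quotient is a complex manifold homeomorphic to $S^3\times S^3$.

\section{Formulation of the results}

\subsection{Ingredients of the description}\label{ingr}

1) \emph{An $r$-group.} Let $\Gamma=\Gamma_1\times\dots\times\Gamma_m$ act on the Hermitian vector space $U=U_1\oplus\dots\oplus U_m$, where each $\Gamma_j$ is a nontrivial irreducible $r$-group. Write $K=\prod K_j$ for its linear part and $T=\bigoplus T_j$ for its lattice of translations.

Let $J$ be the set of $j$ for which $\Gamma_j$ is crystallographic. Let $J'$ be the set of $j$ for which $\Gamma_j$ is infinite and $K_j$ preserves a nonzero bilinear form. For $j\in J'$, fix such a form $b_j$. For $j\in J$, let $h_j$ be the $K_j$-invariant positive definite Hermitian form, with the canonical scale fixed in Section \ref{centre}.

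\smallskip
2) \emph{A form.} Let $Y$ be a finite-dimensional complex vector space, possibly zero. Choose vectors $z_j\in Y$ for $j\in J$ and $w_j\in Y$ for $j\in J'$. Put
\begin{equation}\label{Phi}
\Phi(x,x')=\frac1{2\pi i}\sum_{j\in J}h_j(x_j,x'_j)\,z_j+\sum_{j\in J'}b_j(x_j,x'_j)\,w_j .
\end{equation}
The \emph{lift} of a reflection $r\in\Gamma$ is the affine transformation of $U\times Y$ given by
\begin{equation}\label{lift}
\tilde r(x,y)=\bigl(rx,\ y+\Phi(rx-x,p)\bigr),\qquad p\in H_r .
\end{equation}
It is a reflection and does not depend on $p$; see Section \ref{lifts}.

\smallskip
3) \emph{A weight.} For a mirror $H$ of $\Gamma$, the pointwise stabilizer $\Gamma_H$ is cyclic. Let $e(H)$ be its order. A \emph{weight} is a $\Gamma$-invariant function $q$ on the mirrors such that $q(H)$ is a positive divisor of $e(H)$. We also regard $e$ and $q$ as functions on the orbits $O$ of mirrors. Let $S_q$ be the set of reflections that lie, for some $H$, in the subgroup of index $q(H)$ of $\Gamma_H$.

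The weight is \emph{admissible} if $S_q$ generates $\Gamma$ and $q=1$ on the mirrors of all $\Gamma_j$ with $j\notin J$. The weight $q=1$ is always admissible. For $j\in J$, let $q_j$ be the product of the numbers $q(O)$ over the finitely many orbits of mirrors of $\Gamma_j$.

\smallskip
Define
\[
W(\Gamma,q,\Phi)=\langle\,\tilde r\mid r\in S_q\,\rangle\subseteq A(U\times Y),
\qquad C=\sum_{j\in J}\Z\,q_jz_j\subseteq Y .
\]
We call $(\Gamma,q,\Phi)$ a \emph{datum} if $q$ is admissible and the following conditions hold:
\begin{enumerate}
\item[(D)] $C$ is discrete in $Y$;
\item[(R)] for every $j\in J$, the image of $z_j$ in $Y/C$ has order exactly $q_j$.
\end{enumerate}
Condition (R) serves only to exclude repetitions. It is automatic if $q=1$ or if the $z_j$ are linearly independent over $\Z$.

\subsection{Classification of proper reflection groups: the result}

\begin{thm}[Proper reflection groups]\label{main}\
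\begin{enumerate}
\item[\rm a)] For every datum, $W=W(\Gamma,q,\Phi)$ is a proper reflection group. Its reflections are exactly the $\tilde r$ with $r\in S_q$, and it is a central extension $0\to C\to W\to\Gamma\to1$.
\item[\rm b)] Every proper reflection group is equivalent to the group of a datum.
\item[\rm c)] Two data give equivalent groups if and only if there are an affine isomorphism $\psi\colon U\to U'$, with linear part $Q$, and a linear isomorphism $A\colon Y\to Y'$ such that
\[
\psi\Gamma\psi^{-1}=\Gamma',\qquad q'\circ\psi=q,\qquad
\Phi'(Qx,Qt)=A\Phi(x,t)\quad(x\in U,\ t\in T).
\]
For fixed $\Gamma$ and $Y$, the classes are the orbits of $\GL(Y)\times F$ on the data $(q,(z_j),(w_j))$. Here $F$ is the finite group through which the affine normalizer of $\Gamma$ acts. With the forms of equivalent factors chosen compatibly, it permutes the weights, permutes the $z_j$, and permutes the $w_j$ up to roots of unity.
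\end{enumerate}
\end{thm}

The proof is given in Section \ref{proofmain}. The groups of \cite{P} are those with $\Phi=0$.

\subsection{The list of admissible weights}

Admissibility is checked factor by factor, so here $\Gamma$ is irreducible and crystallographic. An orbit $O$ of mirrors is \emph{removable} if the reflections with mirrors outside $O$ generate $\Gamma$.

\begin{thm}[Admissible weights]\label{list}
A weight $q$ is admissible if and only if the numbers $q(O)$ are pairwise coprime and $q(O)=1$ for every orbit that is not removable. Up to equivalence of $\Gamma$, Table 1 lists all removable orbits.
\end{thm}

The proof is given in Section \ref{sec:table}. The names of the groups are those of \cite[Table 2]{P}, and $n\ge2$. For monomial groups, the coordinates are scaled so that the projection $M$ of $T$ to the first axis is $\Z+\Z\alpha$, $\Z[i]$ or $\Z[\omega]$. An entry $a\,(e)$ stands for the orbit $O$ of the mirror $x_1=a$, with $e(O)=e$.

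\begin{center}
\textbf{Table 1.} Removable orbits of mirrors\par\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|}\hline
$\Gamma$ & removable orbits\\\hline
$[\mathsf A_1]^\alpha$, $[G(2,1,n)]_1^\alpha$ & $a\,(2)$ for the four classes $a\in\frac12M/M$\\
$[K_3(3)]$, $[G(3,1,n)]_1$ & $0\,(3)$, \ $\frac1{1-\omega}\,(3)$, \ $\frac{-1}{1-\omega}\,(3)$\\
$[K_3(4)]$, $[G(4,1,n)]_1$ & $0\,(4)$, \ $\frac{1+i}2\,(4)$, \ $\frac12\,(2)$\\
$[K_3(6)]$, $[G(6,1,n)]$ & $0\,(6)$, \ $\frac1{1-\omega}\,(3)$, \ $\frac12\,(2)$\\
$[G(6,2,n)]_1$ & $0\,(3)$, \ $\frac1{1-\omega}\,(3)$\\
$[G(6,3,n)]_1$ & $0\,(2)$, \ $\frac12\,(2)$\\
$[G(4,2,n)]_2$ & $0\,(2)$, \ $\frac{1+i}2\,(2)$\\
$[G(4,2,n)]_1$ & $0\,(2)$, \ $\frac{1+i}2\,(2)$; if $n=2$, also the other four orbits\\
$[G(4,1,n)]_2$ & $\frac{1+i}2\,(2)$\\
$[K_8]$ & the orbit with $e=2$\\\hline
\end{tabular}
\end{center}

For example, $[K_3(6)]$ has nine admissible weights. It therefore gives nine inequivalent proper reflection groups in $\C^2$ with $\Phi\ne0$.

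\subsection{Further results}

Let $W=W(\Gamma,q,\Phi)$ be the group of a datum, acting on $E=U\times Y$. The following statements are proved in Section \ref{proofcor}.

\begin{cor}[Structure]\label{struct}\
\begin{enumerate}
\item[\rm a)] $W$ is finitely generated and virtually nilpotent of class at most $2$. It is virtually abelian if and only if all $z_j$ vanish.
\item[\rm b)] $W$ preserves a positive definite Hermitian metric $\Leftrightarrow$ $\Lin W$ is completely reducible $\Leftrightarrow$ $\Phi=0$.
\item[\rm c)] $E/W$ is compact if and only if all $\Gamma_j$ are crystallographic and the $z_j$ span $Y$ over $\R$. Cocompact proper reflection groups that are not $r$-groups exist exactly in the dimensions $\ge3$.
\end{enumerate}
\end{cor}

In particular, Auslander's conjecture that proper cocompact affine groups are virtually solvable holds for groups generated by complex reflections, and cocompactness is not needed.

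\begin{cor}[One reflection suffices]\label{one}
A proper subgroup of $A(E)$ that has irreducible linear part and contains a reflection preserves a positive definite Hermitian metric.
\end{cor}

\begin{cor}[Quotients]\label{spheres}
Suppose that $m\ge1$, all $\Gamma_j$ are crystallographic, and $z_1,\dots,z_m$ is an $\R$-basis of $Y$. Then $E/W$ is a complex manifold homeomorphic to $\prod_jS^{2n_j+1}$, where $n_j=\dim U_j$. In particular, it is not K\"ahler.
\end{cor}

These complex structures are weighted versions of those of Calabi and Eckmann \cite{CE}.

\section{The Hermitian quotient}\label{sec:quot}

In this section $W\subseteq A(E)$ is an arbitrary proper reflection group. Let $Y\subseteq V$ be the space of vectors fixed by $\Lin W$, that is, the intersection of the directions of the mirrors. Choose an origin and identify $E/Y$ with $U=V/Y$. Let $\Gamma\subseteq A(U)$ be the induced group and $K=\Lin\Gamma$.

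Every mirror of $W$ is the preimage of a hyperplane of $U$. Hence every reflection of $W$ induces a reflection of $U$, and $K$ fixes no nonzero vector.

\subsection{Auxiliary results}

\begin{lem}\label{basic}
Reflections of $W$ whose mirrors have a common point generate a finite group. The determinant is injective on the pointwise stabilizer $W_H$ of a mirror $H$. The mirrors of $W$, and their images in $U$, form locally finite families.
\end{lem}

\begin{proof}
Stabilizers of points are finite. An element of $W_H$ with determinant $1$ is unipotent and of finite order, hence trivial. If $H_r$ meets a compact set $B$, then $rB\cap B\neq\varnothing$, so only finitely many mirrors meet $B$. Finally, every compact subset of $U$ is the image of a compact subset of $E$.
\end{proof}

\subsection{The invariant metric}

\begin{thm}\label{metric}
The group $K$ preserves a positive definite Hermitian form on $U$.
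\end{thm}

\begin{proof}
Let $\Sigma$ be a finite set of reflections of $W$ such that the directions of their mirrors intersect in $Y$. Let $G_\Sigma\subseteq K$ be the image of $\langle\Sigma\rangle$. \emph{We claim that $G_\Sigma$ is finite.}

By Selberg's lemma \cite{S}, a finitely generated subgroup of $\GL_n(\C)$ has a torsion-free normal subgroup of finite index. Let $G'$ be such a subgroup of $G_\Sigma$. Take $Q\in G'$, induced by $g\in\langle\Sigma\rangle$, and take $r\in\Sigma$, with image $R\in G_\Sigma$. The commutator $[Q,R]=QRQ^{-1}R^{-1}$ lies in $G'$.

Suppose that $gH_r$ is not parallel to $H_r$. Then these two mirrors meet, so $grg^{-1}r^{-1}$ has finite order, and therefore $[Q,R]=1$. But then $Q$ preserves the fixed hyperplane $U^R$ of $R$, which makes $gH_r$ parallel to $H_r$. This contradiction shows that $QU^R=U^R$ for all $Q\in G'$ and $r\in\Sigma$.

The linear equations of the hyperplanes $U^R$ span $U^*$, and they are eigenvectors of every element of $G'$. So all elements of $G'$ are diagonalizable. Now $[Q,R]\in G'$ fixes $U^R$ pointwise and has determinant $1$. Being diagonalizable, it is trivial. Thus $Q$ is central in $G_\Sigma$.

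Each eigenspace of $Q$ is therefore $G_\Sigma$-invariant. The determinant on this eigenspace is a character of $G_\Sigma$. Its values are roots of unity, because $G_\Sigma$ is generated by elements of finite order. Hence the eigenvalues of $Q$ are roots of unity, $Q$ has finite order, and $Q=1$. So $G'=1$, which proves the claim.

Choose $\Sigma$ so that the real vector space of $G_\Sigma$-invariant Hermitian forms has minimal dimension. This space does not change when $\Sigma$ is enlarged, so all its elements are $K$-invariant. It contains a positive definite form since $G_\Sigma$ is finite.
\end{proof}

\subsection{Discreteness and the kernel}

\begin{thm}\label{discrete}
The group $\Gamma$ is a product of nontrivial irreducible $r$-groups. The kernel of $W\to\Gamma$ is central and consists of translations by vectors of $Y$.
\end{thm}

\begin{proof}
By Theorem \ref{metric} and Section \ref{known}\,a), we have $\Gamma=\prod\Gamma_j$ and $U=\bigoplus U_j$, with $\Lin\Gamma_j$ irreducible on $U_j$. No factor is trivial, since $K$ fixes no nonzero vector. Let $\Sigma_j$ be the set of images of the reflections of $W$ that act nontrivially on $U_j$. It generates $\Gamma_j$. We must show that $\Gamma_j$ is discrete.

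If the mirrors of $\Sigma_j$ have a common point, then $\Gamma_j$ is finite by Lemma \ref{basic}. Otherwise choose $r_1,\dots,r_s\in\Sigma_j$ whose mirrors have empty intersection and whose linear parts generate an irreducible group on $U_j$. A finite set suffices for both properties, for reasons of dimension.

Let $\gamma_k\to1$ in $\Gamma_j$. By local finiteness, for large $k$ the motion $\gamma_k$ preserves each $H_{r_l}$. A unitary reflection is determined by its mirror and determinant, so $\gamma_k$ commutes with each $r_l$. By Schur's lemma, $\Lin\gamma_k$ is a scalar on $U_j$. If this scalar were not $1$, the unique fixed point of $\gamma_k$ in $U_j$ would lie on all the $H_{r_l}$, which is impossible. So $\gamma_k$ is a translation by a vector fixed by all $\Lin r_l$, that is, $\gamma_k=1$. Hence $\Gamma_j$ is discrete.

Now let $g\in W$ act trivially on $U$. It preserves every mirror of $W$. For a reflection $r\in W$, the elements $grg^{-1}$ and $r$ have the same mirror and determinant, so they coincide by Lemma \ref{basic}. Thus $g$ is central. In coordinates $E=U\times Y$ we have $g(x,y)=(x,y+\varphi(x))$, and centrality says that the affine map $\varphi$ is $\Gamma$-invariant. Its linear part is a $K$-invariant linear map $U\to Y$. It vanishes, because $K$ is unitary and fixes no nonzero vector.
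\end{proof}

\section{Central extensions}

From now on $\Gamma$ is as in Section \ref{ingr}. We write $\gamma=(P,a)$ for the map $x\mapsto Px+a$.

\subsection{Invariant forms}

\begin{lem}\label{forms}
The forms $b_j$ are symmetric. Every $K$-invariant map $U\times T\to Y$ that is $\C$-linear in the first argument and additive in the second is the restriction of a unique form \eqref{Phi}. For $j\in J$, the values of $\operatorname{Im}h_j$ on $T_j\times T_j$ generate an infinite cyclic group.
\end{lem}

\begin{proof}
By Schur's lemma, a nonzero invariant bilinear form on $U_j$ is unique up to a scalar, nondegenerate, and either symmetric or alternating. It is not alternating, since a reflection has determinant $\ne1$.

An invariant map vanishes on $U_l\times T_j$ for $l\ne j$, because $K_l$ fixes $T_j$ and fixes no nonzero linear form on $U_l$. If $\Gamma_j$ is finite, then $T_j=0$. If $\Gamma_j$ is a complexified affine Weyl group, then $T_j\otimes\C=U_j$, so the map extends uniquely to a bilinear one on $U_j\times U_j$. If $j\in J$, then $T_j\otimes\R=U_j$, so the map extends uniquely to the sum of a bilinear and a sesquilinear one. Schur's lemma now gives the second assertion.

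The same decomposition shows that the invariant real alternating forms on $U_j$ are the multiples of $\operatorname{Im}h_j$. In a basis of $T_j$, invariance is a system of linear equations with integer coefficients. So some nonzero multiple of $\operatorname{Im}h_j$ is integral on $T_j$.
\end{proof}

\subsection{Lifts of reflections}\label{lifts}

Let $G(\Phi)$ be the set of all transformations
\begin{equation}\label{G}
(x,y)\mapsto\bigl(Px+a,\ y+\Phi(Px,a)+c\bigr),\qquad (P,a)\in\Gamma,\ c\in Y.
\end{equation}
Since $\Phi$ is $K$-invariant, $G(\Phi)$ is a group. It is a central extension of $\Gamma$ by $Y$. The commutator of two elements lying over $t,t'\in T$ is the translation by
\begin{equation}\label{comm}
\Phi(t',t)-\Phi(t,t').
\end{equation}

Let $r=(P,a)$ be a reflection and $p\in H_r$. Then $a=p-Pp$, and
\[
\Phi(rx-x,p)=\Phi(Px,a)+\mathrm{const}.
\]
So $\tilde r\in G(\Phi)$. This element fixes $H_r\times Y$ pointwise and has determinant $\det r$, so it is a reflection. The other elements over $r$ have no fixed points. Conversely, the mirror of any reflection in $G(\Phi)$ is $Y$-invariant, so this reflection lies over a reflection of $\Gamma$.

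Thus \emph{the reflections of $G(\Phi)$ are exactly the lifts $\tilde r$, one over each $r$}. It follows that $\tilde r$ does not depend on $p$, that lifting commutes with conjugation, and that it is a homomorphism on each $\Gamma_H$. Lifts from different factors $\Gamma_j$ commute, by \eqref{lift}. A change of origin in $U$ conjugates all lifts by one shear $(x,y)\mapsto(x,y+\Phi(x,v))$.

For a reflection $r\in\Gamma_j$ with $j\in J'$, we have $b_j(rx-p,rx-p)=b_j(x-p,x-p)$. That is,
\[
b_j(rx,rx)-b_j(x,x)=2b_j(rx-x,p).
\]
Consequently the polynomial automorphism
\begin{equation}\label{sigma}
(x,y)\mapsto\Bigl(x,\ y-\tfrac12\sum_{j\in J'}b_j(x_j,x_j)w_j\Bigr)
\end{equation}
conjugates the lifts for $\Phi$ to the lifts for the form obtained by setting all $w_j=0$. It commutes with translations by $Y$.

\subsection{The basic extension}\label{centre}

For the rest of this section, $\Gamma$ is irreducible and crystallographic, and $h$ is an invariant positive definite Hermitian form. Take $Y=\C$ and $\Phi=h$. Let $\wG$ be the group generated by the lifts of all reflections.

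\begin{lem}
The kernel of $\wG\to\Gamma$ is an infinite cyclic subgroup of $i\R$.
\end{lem}

\begin{proof}
Since $h(rx,rx)-h(x,x)=2\operatorname{Re}h(rx-x,p)$, the function $\operatorname{Re}y-\frac12h(x,x)$ is $\wG$-invariant. So the kernel lies in $i\R$.

Let $N\subseteq\wG$ be the preimage of $T$, and let $k=|K|$ be its index. By \eqref{comm} and Lemma \ref{forms}, $[N,N]$ is an infinite cyclic subgroup of the kernel. The transfer $\wG\to N/[N,N]$ sends a central translation $c$ to the class of $kc$. The group $\wG$ is generated by elements of order dividing $k$, so the image of the transfer has exponent dividing $k$. Hence $k^2c\in[N,N]$ for every $c$ in the kernel, and the kernel is cyclic.
\end{proof}

\emph{We scale $h$ so that this kernel is $2\pi i\Z$}, and denote by $\zeta$ the translation by $2\pi i$. By Section \ref{lifts}, this scale does not depend on the origin, so affine equivalences preserve it.

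\subsection{Characters}

The next argument replaces the products of linear forms used in \cite[Theorem 3.2.1]{P} by theta functions vanishing on the mirrors; compare \cite{L,BS}. We use the following classical fact \cite[Chap.~VI]{We}. Every effective divisor on $U/T$ is the divisor of an entire function $\vartheta$ satisfying
\[
\vartheta(x+t)=\alpha(t)\exp\bigl(\eta(x,t)+\tfrac12\eta(t,t)\bigr)\vartheta(x),\qquad t\in T,
\]
with $|\alpha(t)|=1$ and $\eta$ Hermitian. The divisor determines $\eta$, and it determines $\vartheta$ up to a constant factor.

\begin{prop}\label{char}
For every orbit $O$ of mirrors there is a character $\chi_O\colon\wG\to\mu_{e(O)}$ such that $\chi_O(\tilde r)=\det r$ if $H_r\in O$, and $\chi_O(\tilde r)=1$ otherwise.
\end{prop}

\begin{proof}
Take $\vartheta$ with divisor $\sum_{H\in O}H$. For $(P,a)\in\Gamma$, the function $\vartheta(Px+a)\exp(-\eta(Px,a))$ has the same divisor. It satisfies an equation of the same kind, with Hermitian form $\eta(P\,\cdot,P\,\cdot)$ and with the unimodular factor $\alpha(Pt)\exp(\eta(a,Pt)-\eta(Pt,a))$. By uniqueness, $\eta$ is $K$-invariant, so $\eta=\lambda h$, and the new function is a constant multiple of $\vartheta$.

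By \eqref{G}, the function $f(x,y)=\vartheta(x)e^{-\lambda y}$ therefore satisfies $f\circ g=\chi_O(g)f$ for a character $\chi_O$ of $\wG$. Along the mirror of $\tilde r$, the function $f$ vanishes to order $1$ if $H_r\in O$, and to order $0$ otherwise. This gives the stated values. They lie in $\mu_{e(O)}$, and the $\tilde r$ generate $\wG$.
\end{proof}

Define an integer $d(O)$ modulo $e(O)$ by $\chi_O(\zeta)=\exp(-2\pi i\,d(O)/e(O))$.

\subsection{A criterion for admissibility}

For a weight $q$, let $\wG_q$ be the normal subgroup of $\wG$ generated by the $\tilde r$ with $r\in S_q$. Put
\[
D_q=\prod_O\mu_{q(O)},\qquad \chi=\bigl(\chi_O^{\,e(O)/q(O)}\bigr)_O\colon\wG\to D_q .
\]

\begin{prop}\label{crit}
The weight $q$ is admissible if and only if the $q(O)$ are pairwise coprime and $\gcd(q(O),d(O))=1$ for all $O$. In that case $\chi$ induces an isomorphism $\wG/\wG_q\simeq D_q$, and this group is cyclic, generated by the image of $\zeta$.
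\end{prop}

\begin{proof}
The map $\chi$ is surjective and trivial on $\wG_q$. The abelianization of $\wG/\wG_q$ is generated by one element of order dividing $q(O)$ for each $O$. So $\chi$ identifies it with $D_q$. Hence the abelianization of $\Delta=\Gamma/\langle S_q\rangle$ is $D_q/\langle\chi(\zeta)\rangle$, where
\[
\chi(\zeta)=\bigl(\exp(-2\pi i\,d(O)/q(O))\bigr)_O .
\]
This abelianization is trivial exactly under the stated arithmetic conditions.

We show that $\Delta$ is trivial if its abelianization is. For a root line $\ell$, let $K_\ell\subseteq K$ be the cyclic group fixing $\ell^\perp$ pointwise. The product of the equations of the hyperplanes in the $K$-orbit of $\ell^\perp$ is a semi-invariant. Its character $\kappa_\ell$ equals $\det$ on the reflections with root line in the orbit of $\ell$, and equals $1$ on all other reflections.

Suppose the linear parts of the elements of $S_q$ with root line $\ell$ generate a proper subgroup of $K_\ell$, of order $k$. Then $\kappa_\ell^k$ is a nontrivial character of $\Delta$, which is excluded. So $\Lin\langle S_q\rangle$ contains every $K_\ell$ and equals $K$. Then $\Delta$ is a quotient of $T$. It is thus abelian, and hence trivial.

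Finally, if $\Delta$ is trivial, then $\wG/\wG_q$ is generated by $\zeta$. It is therefore equal to its abelianization $D_q$.
\end{proof}

\section{Proof of the classification}

\subsection{The groups $W(\Gamma,q,\Phi)$}

\begin{prop}\label{model}
Let $q$ be admissible, let $\Phi$ be any form \eqref{Phi}, and let $W=W(\Gamma,q,\Phi)$. The kernel of $W\to\Gamma$ is $C$. The group $W$ is proper if and only if {\rm(D)} holds. Its only reflections are the lifts of the elements of $S_q$ if and only if {\rm(R)} holds.
\end{prop}

\begin{proof}
The group $W$ is the product of the commuting subgroups $W_j$ generated by the lifts of $S_q\cap\Gamma_j$. So the kernel is the sum of the kernels of $W_j\to\Gamma_j$. By \eqref{sigma}, we may compute these with all $w_j=0$.

For $j\notin J$, the lifts are then $(x,y)\mapsto(rx,y)$, and the kernel is trivial. For $j\in J$, the linear map $\C\to Y$, $s\mapsto sz_j/2\pi i$, induces a homomorphism $\wG_j\to G(\Phi)$. It takes lifts to lifts, takes $\zeta$ to $z_j$, and maps $(\wG_j)_q$ onto $W_j$. By Proposition \ref{crit}, the kernel of $(\wG_j)_q\to\Gamma_j$ is generated by $\zeta^{q_j}$. So the kernel of $W_j\to\Gamma_j$ is $\Z q_jz_j$. This proves the first assertion.

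If $W$ is proper, then $C$ is discrete. Conversely, let $C$ be discrete and $B$ compact. The elements $g\in W$ with $gB\cap B\ne\varnothing$ have finitely many images in $\Gamma$. Those with a given image differ by vectors in a bounded part of $C$. So $W$ is proper.

Let $r\in\Gamma_j$ be a reflection, with $j\in J$. Define $k\in\Z/q_j\Z$ by $\chi(\tilde r)=\chi(\zeta)^k$. By Proposition \ref{crit}, the lift $\tilde r\in G(\Phi)$ is the product of an element of $W_j$ and the translation by $kz_j$. So $\tilde r\in W$ if and only if $kz_j\in C$, whereas $r\in S_q$ if and only if $k=0$.

As $r$ runs over $\Gamma_H$ with $H\in O$, the class $k$ runs over the subgroup of order $q(O)$ of $\Z/q_j\Z$. Every subgroup of prime order lies in one of these subgroups. Hence there are no further reflections if and only if all the maps $\Z/q_j\Z\to Y/C$, $k\mapsto kz_j$, are injective. This is (R).
\end{proof}

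\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Part a) is Proposition \ref{model}.

\smallskip
b) Let $W$ be a proper reflection group. Take $Y$, $U$ and $\Gamma$ from Section \ref{sec:quot}, and write $E=U\times Y$. An element of $W$ over $\gamma=(P,a)$ has the form
\[
(x,y)\mapsto\bigl(Px+a,\ y+\delta_\gamma(Px)+c\bigr),\qquad \delta_\gamma\in\operatorname{Hom}_\C(U,Y).
\]
By Theorem \ref{discrete}, $\delta_\gamma$ depends only on $\gamma$. Composition gives the cocycle identity
\[
\delta_{\gamma\gamma'}=\delta_\gamma+\delta_{\gamma'}\circ P^{-1}.
\]
In particular, $\delta$ is additive on $T$, and $\delta_{Pt}=\delta_t\circ P^{-1}$ for $t\in T$. By Lemma \ref{forms}, there is a unique form \eqref{Phi} with $\delta_t=\Phi(\,\cdot\,,t)$ for all $t\in T$.

The map $(P,a)\mapsto\Phi(\,\cdot\,,a)$ is also a cocycle. Its difference with $\delta$ vanishes on $T$, so it is a cocycle of the finite group $K$ with values in a complex vector space. It is therefore a coboundary. Conjugation by the shear $(x,y)\mapsto(x,y+\lambda(x))$, with $\lambda$ linear, adds $\lambda-\lambda\circ P^{-1}$ to $\delta_\gamma$. So after such a conjugation we have $W\subseteq G(\Phi)$, and every reflection of $W$ is a lift $\tilde r$.

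For a mirror $H$ of $\Gamma$, let $q(H)$ be the index in $\Gamma_H$ of the subgroup $\{r\mid\tilde r\in W\}$, where $\tilde1=1$. Then $q$ is a weight, $S_q$ generates $\Gamma$, and $W=W(\Gamma,q,\Phi)$.

For $j\notin J$, the group generated by all lifts from $\Gamma_j$ maps isomorphically onto $\Gamma_j$, by \eqref{sigma}. Since $S_q\cap\Gamma_j$ generates $\Gamma_j$, this group lies in $W$. So $q=1$ on the mirrors of $\Gamma_j$, and $q$ is admissible. Proposition \ref{model} now gives (D) and (R).

\smallskip
c) For the group $W$ of a datum, $Y$ is the space of fixed vectors of $\Lin W$, and $\Gamma$ is the group induced on $E/Y$. By a), the reflections of $W$ determine $q$. If $g\in W$ lies over $t\in T$, then $\Lin g-1$ induces the map $\Phi(\,\cdot\,,t)\colon U\to Y$. Hence every equivalence induces a pair $(\psi,A)$ as stated.

Conversely, let $(\psi,A)$ be given. Conjugating $W$ by $\psi\times A$ gives a proper reflection group for which the construction in b) produces $\Gamma'$, $q'$ and $\Phi'$. So that group is equivalent to $W(\Gamma',q',\Phi')$.

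Finally, let $\psi$ normalize $\Gamma$. Then $Q$ permutes the $U_j$, since these are pairwise nonisomorphic irreducible $K$-modules. It also permutes the canonically scaled forms $h_j$. Take equivalent factors to be identical, with identical forms $b_j$. An automorphism of $U_j$ that normalizes $K_j$ and preserves $T_j\ne0$ multiplies the invariant Hermitian form by a positive constant. This constant is $1$, because the covolume of $T_j$ in its real span is preserved. Such automorphisms thus form a finite group, and they multiply $b_j$ by roots of unity. There are finitely many admissible weights, so the last assertion follows. \qed

\subsection{Proof of the corollaries}\label{proofcor}

\begin{proof}[Proof of Corollary \ref{struct}]
a) Both $C$ and $\Gamma$ are finitely generated. The preimage of $T$ has finite index in $W$ and is nilpotent of class at most $2$. Its commutator pairing \eqref{comm} is biadditive, with values in a torsion-free group. It vanishes exactly when all $z_j$ do.

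b) If $\Phi=0$, then $W=\Gamma\times1$ is an $r$-group, so $\Lin W$ is completely reducible. If $\Phi\ne0$, the linear parts of the elements over $T$ form a nontrivial unipotent normal subgroup of $\Lin W$. A completely reducible group has no such subgroup.

c) The map $E/W\to U/\Gamma$ is surjective, and its fibres are quotients of $Y/C$ by finite groups. So if $E/W$ is compact, then $U/\Gamma$ and $Y/C$ are compact. Conversely, if compact sets $B\subseteq U$ and $B'\subseteq Y$ satisfy $\Gamma B=U$ and $B'+C=Y$, then $W(B\times B')=E$.

In the compact case with $Y\ne0$ we have $m\ge2\dim Y\ge2$, so $\dim E\ge3$. For examples in every dimension $\ge3$, take two crystallographic factors of type $\mathsf A$, with $Y=\C$, $q=1$, $z_1=1$ and $z_2=i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
Let $G$ be the given group and $W\ne1$ the normal subgroup generated by its reflections. The space $Y\ne V$ is $\Lin G$-invariant, so $Y=0$ and $W=\Gamma$. The group $G$ permutes the factors $\Gamma_j$ transitively.

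If they are finite, then $G$ fixes the unique fixed point of $W$, and so $G$ is finite. If they are infinite, scale the invariant Hermitian form on each $U_j$ so that $T_j$ has covolume $1$ in its real span. The sum of these forms is $\Lin G$-invariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spheres}]
We use the second main theorem of \cite[\S2.1]{R}, which over $\C$ reads as follows. Let $L$ be an ample line bundle on an $n$-dimensional abelian variety, and $L^\times$ the associated $\C^*$-bundle. Let a finite group $K$ act on the variety and on $L$, with irreducible linear part. Suppose that the group of all lifts of $K$ to the universal cover of $L^\times$ is generated by reflections. Then $\bigoplus_kH^0(L^k)^K$ is a polynomial ring. Equivalently, $L^\times/K\simeq\C^{n+1}\setminus0$, with $\C^*$ acting diagonally by nonzero weights of one sign.

The quotient of $U_j\times\C$ by the preimage of $T_j$ in $(\wG_j)_q$ is a $\C^*$-bundle over $U_j/T_j$. By \eqref{comm}, its Chern class is a nonzero multiple of $\operatorname{Im}h_j$, so the associated line bundle or its dual is ample. Hence
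\[
(U_j\times\C)/(\wG_j)_q\simeq\C^{n_j+1}\setminus0 .
\]
Translation by $s\in\C$ acts on the right by a diagonal matrix with entries $e^{k_\nu s}$, where the $k_\nu$ are nonzero real numbers of one sign.

By \eqref{sigma}, we may assume that all $w_j=0$. Let $Z$ be the kernel of the surjection $\C^m\to Y$, $(s_j)\mapsto\sum s_jz_j/2\pi i$. Then
\[
E/W\simeq\Bigl(\prod_j(\C^{n_j+1}\setminus0)\Bigr)\Big/Z .
\]
Since the $z_j$ form an $\R$-basis of $Y$, the map $\operatorname{Re}\colon Z\to\R^m$ is an isomorphism. So exactly one element of $Z$ moves a given point into the product of the unit spheres, and it depends continuously on the point. Thus $Z$ acts freely, properly and holomorphically, with quotient $\prod S^{2n_j+1}$. Its second Betti number is zero, so it is not K\"ahler.
\end{proof}

\section{Description of the removable orbits}\label{sec:table}

Let $\Gamma$ be irreducible and crystallographic. We first derive the first assertion of Theorem \ref{list} from Table 1, and then verify the table using \cite[Tables 1 and 2]{P}.

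By Proposition \ref{crit}, $O$ is removable if and only if $\gcd(e(O),d(O))=1$. By Section \ref{known}\,c), $e(O)\in\{2,3,4,6\}$. If $e(O)$ is a prime power and $q(O)>1$, then $\gcd(q(O),d(O))=1$ is equivalent to removability. The value $e(O)=6$ occurs only for $[K_3(6)]$ and $[G(6,1,n)]$, where that orbit is removable by Table 1. So the first assertion follows from Proposition \ref{crit}.

\subsection{Root lines with one orbit}\label{test}

If all mirrors orthogonal to a root line $\ell$ lie in one orbit, this orbit is not removable, because of the character $\kappa_\ell$.

Let $R$ generate $K_\ell$, and suppose that $R$ has prime order. Two reflections of $\Gamma$ with linear part $R$ differ by an element of $T\cap\ell$. They are conjugate if this element lies in $(1-R)T$. So there is only one orbit when the index
\[
\iota=[T\cap\ell:(1-R)T]
\]
equals $1$. For a reflection $R'\in K$, the operator $(1-R)(1-R')$ acts on $\ell$ as multiplication by its trace $c$, the cyclic product of $R$ and $R'$. Therefore $\iota$ divides $|c|^2$. It also divides $|1-\det R|^2$.

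One can choose $R'$ with $|c|=1$ for all reflections $R$ in the following cases:
\begin{itemize}
\item $K$ is $\mathsf A_n$ with $n\ge2$, $G(m,m,n)$ with $n\ge3$, or $G(6,6,2)$;
\item $K$ is $K_4$, $K_{12}$, $K_{24}$, $K_{25}$, $K_{28}$, $K_{29}$, or one of $K_{31},\dots,K_{37}$;
\item $R$ has order $3$ in $K_{26}$;
\item $R$ is a nondiagonal reflection of $G(m,p,n)$, where $n\ge3$ or $3\mid m$.
\end{itemize}
For $K_5$, and for the reflections of order $2$ in $K_{26}$, the index $\iota$ divides both $3$ and $4$.

For the diagonal reflections of $[G(6,2,2)]_2$ and $[G(6,3,2)]_2$, take $\ell$ to be the second coordinate axis. The bases in \cite[Table 2]{P} show that $T\cap\ell$ and $(1-R)T$ both equal $(1-\omega)\Z[\omega]/\sqrt2$ in the first group, and both equal $2\Z[\omega]/\sqrt2$ in the second.

So none of the orbits considered in this subsection is removable.

\subsection{Dimension one and the group $[K_8]$}

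In dimension one, $\Gamma$ is a plane rotation group of signature $(2,2,2,2)$, $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. It has a system of generators, one for each orbit, whose product is $1$. So every orbit is removable.

In $K_8$ there is one orbit of root lines, $R$ has order $4$, and some $R'$ gives $|c|=1$. So $(1-R)T=\Lambda$, where $\Lambda=T\cap\ell$. The mirrors orthogonal to $\ell$ meet $\ell$ in the points of $\frac12\Lambda$, and $T$ acts on these points through the subgroup $(1-i)^{-1}\Lambda$ of index $2$. There are thus two orbits, with $e=4$ and $e=2$.

The reflections of order $4$ generate $\Gamma=K\ltimes T$, since $T$ is spanned by its intersections with the root lines. The reflections of order $2$ do not, since they have determinant $-1$. So exactly the orbit with $e=2$ is removable.

\subsection{Diagonal reflections}

Let $K=G(m,p,n)$ with $p<m$ and $n\ge2$, and put $\xi=e^{2\pi i/m}$. We exclude the groups $[G(6,2,2)]_2$ and $[G(6,3,2)]_2$, which have been treated completely, and we postpone $[G(4,2,n)]_1^*$.

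The lattice of $[G(4,2,2)]_3$ has the orthonormal $\Z[i]$-basis $e_1$, $(1+i)e_2-e_1$, in the notation of \cite{P}. In this basis $K$ is again $G(4,2,2)$. So this group is equivalent to $[G(4,2,2)]_2$.

After rescaling, each remaining group is $K\ltimes T$ with
\[
T=\{t\in M^n\mid t_1+\dots+t_n\in\Lambda\},\qquad(1-\xi)M\subseteq\Lambda\subseteq M .
\]
Consider the homomorphism
\[
\Gamma\to\mu_{m/p}\times\Lambda/(1-\xi)M,\qquad
(P,t)\mapsto\Bigl(\text{product of the nonzero entries of }P,\ \sum t_l\Bigr).
\]
Its kernel is generated by the nondiagonal reflections. Indeed, these generate $G(m,m,n)$ together with all $t\in M^n$ such that $\sum t_l\in(1-\xi)M$.

The diagonal reflection $x_1\mapsto\theta x_1+t$, with $1\neq\theta\in\mu_{m/p}$ and $t\in\Lambda$, has image $(\theta,t)$. Its mirror is $x_1=a$, where $a=t/(1-\theta)$. The orbits of such mirrors are the orbits of $\mu_m\ltimes M$ on the numbers $a$. An orbit is removable exactly when the reflections of the other such orbits generate the target group. The cases are as follows.

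\begin{itemize}
\item $G(2,1,n)$ and $G(3,1,n)$. The orbits correspond to the classes $t\in\Lambda/(1-\xi)M$, with images $(\xi,t)$. If $\Lambda=M$, any one of them can be omitted. If $\Lambda\ne M$, none can.
\item $G(4,1,n)$ with $\Lambda=M$. The orbits $a=0,\frac{1+i}2,\frac12$ give $(i,0)$, $(i,1)$, $(-1,1)$ in $\mu_4\times\Z/2\Z$. Any two generate.
\item $G(4,1,n)$ with $\Lambda=(1+i)M$. The orbits $a=0,\frac{1+i}2$ give $i$ and $-1$ in $\mu_4$. Only the second can be omitted.
\item $G(4,2,n)$ with $\Lambda=M$. The orbits $a=0,\frac{1+i}2,\frac12$ give $(-1,0)$, $(-1,0)$, $(-1,1)$. Only the first or the second can be omitted.
\item $G(4,2,n)$ with $\Lambda=(1+i)M$. The orbits $a=0,\frac{1+i}2$ both give the generator of $\mu_2$.
\item $m=6$. Here $\Lambda=M$ and the target is $\mu_{6/p}$. For $p=1,2,3$ the orbits give subgroups of orders $(6,3,2)$, $(3,3)$, $(2,2)$ respectively. Any one can be omitted.
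\end{itemize}

The group $[G(4,2,n)]_1^*$ is generated by $G(4,4,n)\ltimes T$, with $\Lambda=(1+i)M$, and by $x_1\mapsto1-x_1$. Its mirrors $x_1=a$ have $a\in\{\frac12,\frac i2\}+M$. They lie in one orbit, which is therefore not removable.

\subsection{Nondiagonal reflections in dimension two}

It remains to consider $n=2$, $m\in\{2,4\}$ and $p<m$. The mirrors are $x_1-\theta x_2=t$, with $\theta\in\mu_m$ and $t\in M$. The lattice $T$ acts on $t$ through $\Lambda$. If $\Lambda=M$, Section \ref{test} applies. In all other cases of \cite[Table 2]{P} we have $[M:\Lambda]=2$.

If $p=1$, there are two orbits, given by $t\bmod\Lambda$. The homomorphism $\Gamma\to\mu_2\times M/\Lambda$ that records the sign of the underlying permutation and the first coordinate of the translation part kills the diagonal reflections. It sends the two orbits to a basis of this group. So neither is removable.

The group $[G(4,2,2)]_1$ is normalized by $\operatorname{diag}(1,i)$ and by $(x_1,x_2)\mapsto\frac{1+i}2(x_1+x_2,x_1-x_2)$. These maps permute the three $K$-orbits of root lines transitively. Since both orbits of mirrors of diagonal reflections are removable, all six orbits are removable.

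In $[G(4,2,2)]_1^*$, the reflection $x_1\mapsto1-x_1$ followed by $\operatorname{diag}(i,-i)$ takes the mirror $x_1-\theta x_2=0$ to $x_1-\theta x_2=i$, for $\theta=1$ and $\theta=i$. As $i\notin\Lambda$, each root line has only one orbit, and no orbit is removable.

This establishes Table 1 and completes the proof of Theorem \ref{list}. \qed

\end{document}
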